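\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Hypergeometric fibrations and a conjecture of Voisin]{\large{\textbf{HYPERGEOMETRIC FIBRATIONS AND VOISIN'S CONJECTURE ON ZERO-CYCLES}}}
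\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-fold with no holomorphic forms of degrees $1,\dots,n-1$. Voisin's conjecture predicts that the product of more than $p_g(X)$ zero-cycles of degree $0$ vanishes after antisymmetrization (for $n$ even) or symmetrization (for $n$ odd). We prove it, in every dimension and for every geometric genus, when $X$ is the pull-back to a curve of the mirror family of Calabi-Yau complete intersections in projective space. This covers threefolds fibred in mirror quartics and fourfolds fibred in mirror quintics, and it implies the conjecture for all Dwork hypersurfaces. Along the way, we obtain a birational product formula for hypergeometric integrals by refactorizing periodic difference operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

All varieties are defined over $\BC$, and $A_0(X)$ stands for the Chow group of zero-cycles on $X$ with rational coefficients. Fix integers $q_1 \geq \dots \geq q_t \geq 2$ and set $q = q_1$ and $n = \sum_k (q_k-1)$. We assume that $n \geq 2$. For $a \in \BC^*$, consider the $(n-1)$-dimensional variety:
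\begin{equation}
\label{eqn:fibre}
F_a = \Big\{ (y_{k,i})^{1 \leq k \leq t}_{1 \leq i \leq q_k} \ \Big| \ \sum_{i} y_{k,i} = q_k \text{ for all } k, \quad \prod_{k,i} y_{k,i} = a \Big\}
\end{equation}
These varieties form the mirror family of the Calabi-Yau complete intersections of degrees $q_1,\dots,q_t$ in $\BP^{n+t-1}$ (\cite{BvS}). Let $C$ be a smooth projective curve and $a : C \rightarrow \BP^1$ any non-constant map. A \textbf{hypergeometric fibration} over $C$ is a smooth projective $n$-fold $X$ birational to:
$$
\Big\{ (p,y) \ \Big| \ p \in C, \ a(p) \in \BC^*, \ y \in F_{a(p)} \Big\}
$$
We denote by $A_0(X/C)$ the kernel of $A_0(X) \rightarrow A_0(C)$, and prove the following.

\begin{theorem}
\label{thm:main}
Let $X$ be a hypergeometric fibration of dimension $n$ over $C$. For all $N > p_g(X)$ and all $z_1,\dots,z_N \in A_0(X/C)$, we have:
\begin{equation}
\label{eqn:main}
\sum_{\sigma \in \fS_N} \sgn(\sigma)^{n+1} \, z_{\sigma(1)} \times \dots \times z_{\sigma(N)} = 0 \quad \text{in } A_0(X^N)
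\end{equation}
\end{theorem}

\noindent For $C = \BP^1$, this is the case of hypergeometric fibrations in the following conjecture of Voisin (\cite{V1}, \cite{V3}), which is a test of the Bloch-Beilinson philosophy.

\begin{conjecture}
\label{conj:voisin}
If $X$ is a smooth projective $n$-fold with $H^0(X,\Omega^i) = 0$ for $0<i<n$, then \eqref{eqn:main} holds for all $N > p_g(X)$ and all zero-cycles $z_i$ of degree $0$.
\end{conjecture}

\noindent For a Calabi-Yau variety, the conjecture reads $z \times z' = (-1)^n z' \times z$. Theorem \ref{thm:main} applies directly to the Calabi-Yau threefolds that are obtained in \cite{DHNT} by pulling back the family of mirror quartics. We will also deduce:

\begin{corollary}
\label{cor:cy}
Conjecture \ref{conj:voisin} holds for all smooth projective models of:
\begin{enumerate}
\item[(a)] the varieties $F_a$ of dimension at least $2$;
\item[(b)] the smooth Dwork hypersurfaces $u_1^q + \dots + u_q^q = q \psi u_1 \cdots u_q$, for $q \geq 4$;
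\item[(c)] the hypersurfaces $A_1 u_1^q + \dots + A_q u_q^q = q A_0 u_1 \cdots u_q$ in $\BP^1 \times \BP^{q-1}$, where $q \geq 3$ and the $A_i$ are non-zero binary forms of the same degree, such that $A_1 \cdots A_q/A_0^q$ is not constant.
\end{enumerate}
\end{corollary}

\noindent Voisin verified her conjecture for certain families of K3 surfaces in \cite{V1}, and further surfaces were treated in \cite{L}. For surfaces with $p_g = 0$ it is Bloch's conjecture, a proof of which was announced in \cite{O}. In higher dimension, Bini-Laterveer-Pacienza (\cite{BLP}) gave a criterion that takes the finite-dimensionality of the motive as an input, and the conjecture is known for some Calabi-Yau varieties built from curves or abelian varieties (\cite{LV}, \cite{Vi}). We use neither finite-dimensionality nor any case of the generalized Hodge conjecture. In fact, we obtain the relevant case of the latter as a consequence, see Corollary \ref{cor:hodge}.

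\subsection{}

Relation \eqref{eqn:main} would be easy if it expressed the vanishing of zero-cycles on a rationally connected quotient of $X^N$. The symmetric powers of $X$ are usually not of this kind. So we first replace $X^N$ by an abelian cover of a variety that is rational over $C^N$. This cover carries two birational actions of $\fS_N$: one permutes the factors, and the other comes from refactorizing products of difference operators. We show that the two actions agree up to sign on the relevant zero-cycles. We then study the quotient by the second action over the linear systems of degree $N$ on $C$. Its zero-cycles are controlled by weighted hypersurfaces, and these become Fano as soon as $N > p_g(X)$.

\subsection{}

The second action is supplied by the next statement. On the affine space with coordinates $x_{ij}$, where $1 \leq i \leq N$ and $1 \leq j \leq n$, consider the functions:
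\begin{equation}
\label{eqn:a and s}
a_i = \prod_{j=1}^n x_{ij}, \qquad s_j = \prod_{i=1}^N (1-x_{ij})
\end{equation}
We write $x_i = (x_{i1},\dots,x_{in})$, and $e_k$ for the elementary symmetric polynomials. The symbols $dx$, $da$, $ds$ etc.\ denote the wedge products of the differentials of the respective variables. Thus $dx/da$ is a volume form on the fibres of $(a_1,\dots,a_N)$.

\begin{theorem}
\label{thm:product}
\emph{(a)} There is a birational action $\sigma \mapsto R_\sigma$ of $\fS_N$ on $\BA^{nN}$ which permutes the $a_i$ and fixes the $s_j$. The transposition $(i,i+1)$ acts only on the pair $(x_i,x_{i+1})$, by a map $R$ which does not depend on $i$ and $N$, and satisfies $R^*dx = -dx$.

\emph{(b)} There are a dense open subset $\Xi \subset \BA^{(n-1)(N-1)}$ and polynomials:
$$
\Lambda_\xi(s) = e_n(s) + \sum_{k=1}^{n-1} c_k(\xi) e_k(s), \qquad \ell_\xi(a) = \sum_{k=0}^N c'_k(\xi) e_k(a)
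$$
whose coefficients are regular in $\xi \in \Xi$, with each $\ell_\xi$ non-constant, such that the following holds. The irreducible variety:
$$
Z = \Big\{ (\xi,s,a) \in \Xi \times \BA^n \times \BA^N \ \Big| \ \Lambda_\xi(s) = \ell_\xi(a) \Big\}
$$
admits a dominant, generically finite map $\Phi : Z \dashrightarrow \BA^{nN}$ which preserves all the $a_i$ and $s_j$, and takes the permutations of the $a_i$ to the maps $R_\sigma$. Moreover:
\begin{equation}
\label{eqn:volume}
\Phi^* \left( \frac {dx}{da} \right) = J(\xi) \, d\xi \wedge \frac {ds}{d\Lambda_\xi}
\end{equation}
for a non-zero rational function $J$ of $\xi$ alone.
\end{theorem}

\noindent Part (a) is a form of the well-known birational $R$-matrix (\cite{KNY}, \cite{LP}). For $n=N=2$, part (b) underlies the classical product formula for Legendre functions, and in general it may be viewed as a multiplication kernel in the spirit of \cite{GMRS} and \cite{KO}. The spaces of operators in its proof are close to the spaces of Hecke modifications used for Kloosterman and hypergeometric sheaves in \cite{HNY} and \cite{KY}. We prove both parts by linear algebra in Section \ref{sec:operators}.

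\subsection{}

We do not prove Conjecture \ref{conj:voisin} in general. The argument needs the fibres to vary in the one-parameter family \eqref{eqn:fibre}, and so it says nothing about a very general quintic threefold, for example. On the other hand, there is no restriction on the degrees $q_k$, on the genus of $C$, or on the degree and ramification of the map $a$.

\section{Zero-cycles on hypergeometric fibrations}

\subsection{}
\label{sub:facts}

For an equidimensional variety $V$, possibly reducible, let $B(V) = A_0(V') \otimes \BC$, where $V'$ is any smooth projective model of $V$. The notation $\CH_*(V)$ is reserved for the Chow groups of $V$ itself, also with complex coefficients. We will use the following standard facts (see \cite{F}, \cite{V3}).

\begin{itemize}
\item $B(V)$ does not depend on $V'$, and is spanned by the points of any dense open subset. Dominant rational maps induce surjections on these groups.

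\item If a finite group $\Gamma$ acts birationally on $V$, then $B(V/\Gamma) = B(V)^\Gamma$.

\item $B(C \times \BA^k) = B(C)$, and $B(V) = \BC$ if $V'$ is rationally connected.

\item If $V$ is projective with quotient singularities, then $B(V) = \CH_0(V)$, because the fibres of a resolution are rationally chain connected (\cite{HM}).

\item (Mumford's principle, \cite{M}, \cite{BS}) A linear combination of birational automorphisms which acts by zero on $B(V)$ also acts by zero on the holomorphic forms of $V'$. The case of complex coefficients follows from that of rational coefficients by choosing a $\BQ$-basis of $\BC$.
\end{itemize}

\noindent If $\chi$ is a character of a finite abelian group acting on $V$, we write $e_\chi$ for the corresponding idempotent and $B(V)^\chi$ for its image. For a top degree form $\omega$, we write $|\omega|^2$ for the associated positive measure. Recall that a rational top degree form on $V'$ is holomorphic if and only if this measure has finite mass.

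\begin{lemma}
\label{lem:fibres}
Let a finite abelian group act on $V$, and let $V \rightarrow S$ be an invariant morphism to an irreducible variety, dominant on each component of $V$. If $B(V_s)^\chi = 0$ for all $s \in S$ outside a set of measure zero, then $B(V)^\chi = 0$.
\end{lemma}

\begin{proof}
On an equivariant smooth projective model, the points $p$ with $e_\chi[p] = 0$ form a countable union of Zariski closed subsets. By hypothesis this union contains almost every point, so it contains every point.
\end{proof}

\subsection{}

Divide $\{1,\dots,n\}$ into consecutive blocks of sizes $q_1-1,\dots,q_t-1$. If $j$ is the $i$-th element of the $k$-th block, put:
$$
q(j) = q_k, \qquad k(j) = i, \qquad \alpha_j = 1 - \frac {k(j)}{q(j)}
$$
Note that $1/q \leq \alpha_j < 1$ and $\sum_j \alpha_j = n/2$. Let $C^\circ$ be the complement of the poles of $a$, and consider:
$$
\tX = \Big\{ (p,w) \in C^\circ \times \BA^n \ \Big| \ \prod_{j=1}^n x_j = a(p) \Big\}, \qquad \text{where } x_j = 1 - w_j^{q(j)}
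$$
This variety is irreducible, since the functions $1-x_j$ have simple zeros along distinct divisors of $\{\prod x_j = a(p)\}$. It is acted on by $\mu = \prod_j \mu_{q(j)}$ and by the group $\fS$ of permutations that preserve the blocks. From now on, $\chi$ denotes the character $\prod_j \zeta_j^{k(j)}$ of $\mu$. Its stabilizer in $\fS$ is trivial.

Let $\varphi_k(z) = \prod (1-w_jz)$, with the product taken over the $k$-th block, and let the $y_{k,i}$ be the values of $\varphi_k$ at the $q_k$-th roots of unity. These values determine $\varphi_k$, and the only relation among them is that their sum is $q_k$. Their product is $\prod (1-w_j^{q_k})$. Therefore $X$ is birational to $\tX/\fS$. This is Terasoma's geometric form of the Gauss multiplication formula, compare \cite{OY}.

\begin{proposition}
\label{prop:cover}
$A_0(X/C) \otimes \BC$ lies in the image of $B(\tX)^\chi \rightarrow B(X)$.
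\end{proposition}

\begin{proof}
Let $z \in B(\tX)^{\fS}$ map to $0$ in $B(C)$, and write $z = \sum z_\rho$ as a sum of $\mu$-eigenvectors, where $\rho = (\rho_1,\dots,\rho_n)$. Each $z_\rho$ maps to $0$ in $B(C)$. Hence $z_\rho = 0$ whenever it is fixed by a group $\Gamma$ such that $\tX/\Gamma$ is birational to $C \times \BA^{n-1}$ over $C$.

If $\rho_j = 1$, this applies to $\Gamma = \mu_{q(j)}$, because the equation of $\tX$ is linear in $w_j^{q(j)}$. If $\rho_i = \rho_j$ for two indices in the $k$-th block, it applies to the dihedral group generated by $w_i \leftrightarrow w_j$ and $(w_i,w_j) \mapsto (\zeta w_i,\zeta^{-1}w_j)$. Indeed, the invariants of this group are generated by $w_iw_j$ and $w_i^{q_k}+w_j^{q_k}$, and the equation is linear in the latter. The remaining characters form the $\fS$-orbit of $\chi$, so $z = \sum_{\sigma \in \fS} \sigma z_\chi$.
\end{proof}

\subsection{}

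Let $g$ be the genus of $C$, and let $\sum k_P P$ be the divisor of poles of $a$. Put:
$$
d_P = \left\lceil \frac {k_P}q \right\rceil, \qquad d = \sum_P d_P \geq 1
$$
Let $\|b\|$ be the norm of the canonical section of $\CO_C(\sum d_P P)$ in some smooth metric. Finally, for $a \in \BC^*$ define:
$$
U_a = \Big\{ x \in (\BC \setminus \{0,1\})^n \ \Big| \ \prod_j x_j = a \Big\}, \qquad I(a) = \int_{U_a} \prod_j |1-x_j|^{-2\alpha_j} \left| \frac {dx}{da} \right|^2
$$

\begin{lemma}
\label{lem:integrable}
For any smooth volume form on $C$, we have $\int_C I(a(p)) \|b\|^{-2} d\vol < \infty$.
\end{lemma}

\begin{proof}
Since $dx/da = d\log x/d\log a$, the function $I$ is the convolution of the functions $|1-x|^{-2\alpha_j}$ on the group $\BC^*$. For $0 < \theta < 2/q$, the function $|x|^\theta |1-x|^{-2\alpha_j}$ lies in $L^r(\BC^*)$ whenever $1 \leq r < 1/\alpha_j$. As $\sum (1-\alpha_j) = n/2 \geq 1$, Young's inequality shows that $|a|^\theta I(a)$ lies in $L^r(\BC^*)$ for all finite $r \geq 1$. The form $d \log a$ vanishes to finite order on $C$, so by H\"older's inequality the pull-back of $|a|^\theta I(a)$ lies in $L^r(C,d\vol)$ for all such $r$ as well.

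It remains to choose $\theta$ near each point of $C$ so that $|a|^{-\theta}\|b\|^{-2}$ is locally in $L^{1+\varepsilon}$ for some $\varepsilon>0$. Away from the poles of $a$, any small $\theta$ will do. At a pole $P$, the function behaves like $|z|^{\theta k_P - 2d_P}$ in a local coordinate $z$, and the exponent exceeds $-2$ for $\theta$ close to $2/q$.
\end{proof}

\begin{corollary}
\label{cor:genus}
We have $p_g(X) \geq g + d - 1$.
\end{corollary}

\begin{proof}
For $\eta \in H^0(C,K_C+\sum d_PP)$, the form $\eta \wedge \prod_j w_j^{k(j)-q(j)} dx/da$ on $\tX$ is square integrable by Lemma \ref{lem:integrable}. These forms span a space of dimension $g+d-1$ on which $\mu$ acts by $\chi$. Averaging over $\fS$ is injective on this space, because its translates lie in distinct eigenspaces.
\end{proof}

\begin{lemma}
\label{lem:boundary}
For $a \neq 0,1$, the variety $U_a$ has a smooth projective compactification with simple normal crossing boundary, with the following property. Along each boundary component, exactly one of the $1-x_j$ has a zero or a pole, and it is simple.
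\end{lemma}

\begin{proof}
Write $x_j = f_j/f_{j+1}$, where $f_{j+n} = f_j/a$. Then $U_a$ is the complement in $\BP^{n-1}$ of the hyperplanes $f_j = 0$ and $f_j = f_{j+1}$, and $1-x_j = (f_{j+1}-f_j)/f_{j+1}$. Take the minimal wonderful model of this arrangement (\cite{DP}). Its boundary components correspond to the irreducible flats. The order of a linear form along such a component is $1$ if the form vanishes on the flat, and $0$ otherwise.

Given a flat, link $j$ to $j+1$ if $f_j = f_{j+1}$ on it. Since $a \neq 1$, not all consecutive indices are linked, so $\BZ/n$ breaks into arcs. Distinct arcs involve disjoint sets of variables. On each arc, either all the $f_j$ vanish or none does, and in the latter case the vanishing differences are linearly independent. An irreducible flat is therefore either a hyperplane $f_j = f_{j+1}$, or a subspace $f_i = \dots = f_j = 0$ given by an arc of length less than $n$. In the first case only $1-x_j$ has non-zero order, namely $1$. In the second case only $1-x_{i-1}$ has non-zero order, namely $-1$.
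\end{proof}

\section{Two actions of the symmetric group}

\subsection{}

With the notation \eqref{eqn:a and s}, consider the \'etale $\mu$-cover:
$$
T_N = \Big\{ (x,w) \in (\BC \setminus \{0,1\})^{nN} \times \BA^n \ \Big| \ w_j^{q(j)} = s_j \text{ for all } j \Big\}
$$
It maps to $\BA^N$ by $(a_1,\dots,a_N)$, and we let $\tX_N$ be its pull-back to $(C^\circ)^N$. Multiplying the $w$-coordinates identifies $\tX_N$ birationally with the quotient of $\tX^N$ by the kernel of the product map $\mu^N \rightarrow \mu$. Hence products of $N$ elements of $B(\tX)^\chi$ lie in:
\begin{equation}
\label{eqn:eigenspace}
B(\tX^N)^{\chi \boxtimes \dots \boxtimes \chi} = B(\tX_N)^\chi
\end{equation}
The group $\fS_N$ acts on $\tX_N$ by permuting the factors, and we denote this action by $P_\sigma$. By Theorem \ref{thm:product}(a), it also acts by applying $R_\sigma$ to $x$, permuting the points of $C$, and fixing $w$. We denote this action by $R_\sigma$ as well. Both actions commute with $\mu$.

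\begin{proposition}
\label{prop:compare}
On $B(\tX_N)^\chi$ we have $R_\sigma = \sgn(\sigma)^{n+1} P_\sigma$.
\end{proposition}

\noindent The proof is an instance of Voisin's method of spreading a correspondence over a family whose fibre square has few cycles (\cite{V2}).

\begin{proof}
It is enough to treat $\sigma = (i,i+1)$. Let $\phi$ be the birational automorphism of $T_2$ given by $R$, followed by the exchange of $x_1$ and $x_2$. It fixes $a_1$, $a_2$ and $w$. Let $T$ be the fibre of $T_2$ over a general point $(a_1,a_2)$. A general point of $\tX_N$ lies on a copy of such a $T$, obtained by fixing the points of $C$ and all the $x_k$ with $k \neq i,i+1$, and $P_\sigma R_\sigma$ acts on this copy by $\phi$. So we must prove that $\phi$ acts on $B(T)^\chi$ by $(-1)^{n+1}$.

We first show that it acts by a scalar. Let $W$ be the quotient of $T_2 \times_{\BA^2} T_2$ by the diagonal action of $\mu$. It has coordinates $(x,x',v)$, subject to:
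$$
\prod_{j} \frac {x'_{ij}}{x_{ij}} = 1 \quad (i=1,2), \qquad v_j^{q(j)} = \frac {(1-x'_{1j})(1-x'_{2j})}{(1-x_{1j})(1-x_{2j})} \quad (1 \leq j \leq n)
$$
and the second copy of $\mu$ acts on it by scaling $v$. Order the pairs $(i,j)$, and stratify $W$ by the first pair for which $x'_{ij} \neq x_{ij}$. On the stratum of $(i,j)$, replace the coordinate $x'_{ij}$ by $\rho = x'_{ij}/x_{ij} \neq 1$. Then $x_{ij}$ enters the equations only through the M\"obius function $(1-\rho x_{ij})/(1-x_{ij})$ in the formula for $v_j^{q(j)}$, so we can solve for $x_{ij}$. Hence the stratum is an open subset of a product $\BA^1 \times S$, where $v_j$ is the coordinate on $\BA^1$ and $\mu_{q(j)}$ acts trivially on $S$. This group therefore acts trivially on the Chow groups of the stratum. As $\chi$ is non-trivial on $\mu_{q(j)}$, these Chow groups have no $\chi$-part.

By the localization sequence, $\CH_{2n}(W)^\chi$ comes from the last stratum $x=x'$. This stratum consists of the $\mu$-translates of the diagonal, which is irreducible of dimension $2n$. It follows that there is a constant $c$ such that:
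$$
e_\chi [\text{graph of } \phi] = c \cdot e_\chi [\text{diagonal}] \quad \text{in } \CH_{2n}(T_2 \times_{\BA^2} T_2)
$$
Restricting to the fibre of the first projection over a general point $p \in T$, we obtain:
\begin{equation}
\label{eqn:scalar}
e_\chi[\phi(p)] = c \cdot e_\chi[p] \quad \text{in } \CH_0(T)
\end{equation}
Compactify $U_{a_1} \times U_{a_2}$ by Lemma \ref{lem:boundary}, and let $\overline{T}$ be the normalization of this compactification in $T$. It has quotient singularities. By the same Lemma, every point of $\overline{T} \setminus T$ is fixed by one of the groups $\mu_{q(j)}$, so it is killed by $e_\chi$. Thus $B(T)^\chi = \CH_0(\overline{T})^\chi = \CH_0(T)^\chi$, and \eqref{eqn:scalar} says that $\phi$ acts on $B(T)^\chi$ by $c$.

To find $c$, consider the form $\prod_j w_j^{k(j)-q(j)} dx/da$ on $T$, on which $\mu$ acts by $\chi$. Its mass is a multiple of $I(a_1)I(a_2)$, which is finite for almost all $(a_1,a_2)$, so the form is holomorphic on a smooth projective model. The map $R$ multiplies $dx$ by $-1$, and the exchange of $x_1$ and $x_2$ multiplies it by $(-1)^n$. Mumford's principle now gives $c = (-1)^{n+1}$.
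\end{proof}

\section{The proof of the main Theorem}

\subsection{}

The hypersurfaces that we will meet have special coefficients, so we cannot appeal to Bertini's theorem. We control their singularities by an integral instead.

\begin{lemma}
\label{lem:fano}
Let $m \geq d \geq 1$. Let $\Psi(u_0,\dots,u_{q-1})$ be a form of degree $q$ which is not divisible by $u_0$. Let $A$ and $H$ be forms of degrees $qd$ and $d$ on $\BP^m$, such that $A/H^q$ is not constant. Define:
$$
K(\tau) = \int_{\Psi(1,\varphi) = \tau} \left| \frac {d\varphi}{d\Psi} \right|^2
$$
and assume that $K(A/H^q) \|H\|^{-2}$ is integrable on $\BP^m$. Then the variety:
$$
Y = \Big\{ \Psi(1,\varphi) = A/H^q \Big\} \subset \{H \neq 0\} \times \BA^{q-1}
$$
is irreducible, and $B(Y) = \BC$.
\end{lemma}

\begin{proof}
Consider the hypersurface $\widehat{Y} \subset \BC^{m+1} \times \BC^{q-1}$ given by:
$$
\Psi(H(h),u_1,\dots,u_{q-1}) = A(h)
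$$
It is a cone for the $\BC^*$-action with weight $1$ on $h$ and weight $d$ on $u$. None of its components lies in $H=0$, because $\Psi(0,u) \neq 0$. The substitution $u = H\varphi$ identifies its open subset $H \neq 0$ with the cone over $Y$. Both $\Psi(1,\varphi)$ and $A/H^q$ are non-constant, so their common value is non-constant on each component of $Y$, and $\widehat{Y}$ is reduced by generic smoothness.

Let $\omega$ be the Poincar\'e residue form on $\widehat{Y}$. The integral of $|\omega|^2$ along the fibre over $h$ equals $|H(h)|^{-2}K(A/H^q)$, which is homogeneous of degree $-2d$ in $h$. In polar coordinates, the mass of the region $\|h\| \leq r_0$ is thus a constant times:
$$
\int_0^{r_0} r^{2m+1-2d} dr \cdot \int_{\BP^m} K(A/H^q) \|H\|^{-2} d\vol < \infty
$$
So $\omega$ is regular on a resolution of $\widehat{Y}$, i.e.\ the adjoint ideal of $\widehat{Y}$ is trivial. A reduced hypersurface with this property is normal and has canonical singularities (\cite[Section 9.3.E]{Laz}). Being a normal cone, $\widehat{Y}$ is irreducible.

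The $\BC^*$-action is free outside the locus $h=0$, which has codimension $m+1 \geq 2$ in $\widehat{Y}$. Hence the weighted hypersurface $(\widehat{Y} \setminus 0)/\BC^*$ has klt singularities, and its anticanonical class is:
$$
\CO(m+1+(q-1)d-qd) = \CO(m+1-d)
$$
which is ample. Smooth projective models of klt Fano varieties are rationally connected (\cite{Z}), so $B(Y) = \BC$.
\end{proof}

\subsection{}

Let $Q$ be the quotient of $\tX_N$ by the maps $R_\sigma$, which is well-defined up to birational equivalence.

\begin{proposition}
\label{prop:vanish}
If $N \geq g+d$, then $B(Q)^\chi = 0$.
\end{proposition}

\begin{proof}
For $\xi \in \Xi$, we regard $\ell_\xi(a(p_1),\dots,a(p_N))$ as a rational function $\ell_\xi(\mathbf{p})$ of the divisor $\mathbf{p} = \sum p_i$ in the symmetric power $C^{(N)}$. Put $s_j = w_j^{q(j)}$ and consider:
$$
Q' = \Big\{ (\xi,w,\mathbf{p}) \in \Xi \times \BA^n \times (C^\circ)^{(N)} \ \Big| \ \Lambda_\xi(s) = \ell_\xi(\mathbf{p}) \Big\}
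$$
This is finite and flat over $Z/\fS_N$. By Theorem \ref{thm:product}(b), the map $\Phi$ induces a dominant $\mu$-equivariant map $Q' \dashrightarrow Q$, so it suffices to prove that $B(Q')^\chi = 0$. We will apply Lemma \ref{lem:fibres} to the map:
\begin{equation}
\label{eqn:fibration}
Q' \longrightarrow \Xi \times \BA^{n-q+1} \times \Pic^N(C), \qquad (\xi,w,\mathbf{p}) \mapsto (\xi,w_q,\dots,w_n,\CO(\mathbf{p}))
\end{equation}
and to the subgroup $\mu_q^{q-1} \subset \mu$ of the first block. Every component of $Q'$ dominates the target. Indeed, $N \geq g$, and the functions $\xi, s_q,\dots,s_n,a_1,\dots,a_N$ are algebraically independent on $Z$.

Let us describe a general fibre $\tY$ of \eqref{eqn:fibration}. The linear system $|\CL|$ of a general $\CL \in \Pic^N(C)$ is a projective space of dimension $m = N-g \geq d$. For each pole $P$ of $a$, the divisors containing $P$ form a hyperplane in $|\CL|$. Let $H$ be the product of the equations of these hyperplanes, taken with multiplicities $d_P$. On $C^{(N)}$, the function $\ell_\xi$ is non-constant, and has poles only along the loci $\{\mathbf{p} \ni P\}$, of order at most $k_P \leq qd_P$. These loci dominate $\Pic^N(C)$. So the restriction of $\ell_\xi$ to $|\CL|$ is non-constant, and equals $A/H^q$ for a form $A$ of degree $qd$.

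Once $\xi,w_q,\dots,w_n$ are fixed, $\Lambda_\xi$ becomes a non-constant symmetric polynomial $\Lambda'$ in $s' = (s_1,\dots,s_{q-1})$, of degree one in each variable. Write:
$$
\varphi(z) = \prod_{j<q} (1-w_jz) = 1 + \varphi_1 z + \dots + \varphi_{q-1}z^{q-1}
$$
Then $\Lambda'$ is a linear combination of the coefficients of $\prod_{j<q}(1-s_jz^q) = \prod_{\zeta^q=1} \varphi(\zeta z)$. Hence $\Lambda' = \Psi(1,\varphi_1,\dots,\varphi_{q-1})$ for a form $\Psi$ of degree $q$. This form is not divisible by its first variable, because $\Lambda'$ has degree $q$ in $w_1$. Therefore $\tY/\fS_{q-1}$ is the variety $Y$ of Lemma \ref{lem:fano}.

Next, we check the integrability hypothesis of that Lemma. We have $\prod_{i,j} |1-x_{ij}|^{-2\alpha_j} = \prod_j |s_j|^{-2\alpha_j}$, so \eqref{eqn:volume} gives the following for general $a_1,\dots,a_N$:
\begin{equation}
\label{eqn:product formula}
\deg \Phi \cdot \prod_{i=1}^N I(a_i) = \int_\Xi |J(\xi) d\xi|^2 \int_{\Lambda_\xi(s) = \ell_\xi(a)} \prod_{j=1}^n |s_j|^{-2\alpha_j} \left| \frac {ds}{d\Lambda_\xi} \right|^2
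\end{equation}
Substitute $a_i = a(p_i)$, multiply by $\prod_i \|b(p_i)\|^{-2}$, and integrate against a smooth volume form on $C^{(N)}$. The pull-back of this form to $C^N$ is bounded by a product of smooth volume forms on $C$, so the left-hand side has finite integral by Lemma \ref{lem:integrable}. On $|\CL|$, the function $\prod_i \|b(p_i)\|$ is comparable to $\|H\|$. Tonelli's theorem thus shows that for almost all $(\xi,s_q,\dots,s_n,\CL)$:
\begin{equation}
\label{eqn:finite}
\int_{|\CL|} \frac {d\vol}{\|H\|^{2}} \int_{\Lambda'(s') = A/H^q} \prod_{j<q} |s_j|^{-2\alpha_j} \left| \frac {ds'}{d\Lambda'} \right|^2 < \infty
\end{equation}
On the other hand, $\alpha_j = 1-j/q$ for $j<q$, and the Vandermonde formula gives:
$$
d\varphi = \pm \sum_{\sigma \in \fS_{q-1}} \sgn(\sigma) \bigwedge_{j<q} w_j^{\sigma(j)-1} dw_j, \qquad \Big| w_j^{i-1} dw_j \Big|^2 = q^{-2} |s_j|^{-2\alpha_i} |ds_j|^2
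$$
Since $\Lambda'$ is symmetric, each term of the sum contributes the same integral. Hence $K(A/H^q)$ is bounded by a constant times the inner integral in \eqref{eqn:finite}, and Lemma \ref{lem:fano} yields $B(Y) = \BC$ for almost all fibres.

Finally, let $z \in B(\tY)$ be a vector on which $\mu_q^{q-1}$ acts by $\chi$. Then $\sum_{\sigma \in \fS_{q-1}} \sigma z$ is an element of degree zero of $B(Y)$, so it vanishes. Its terms lie in distinct eigenspaces, so $z=0$. Lemma \ref{lem:fibres} now shows that $B(Q')^\chi = 0$.
\end{proof}

\begin{proof} \emph{of Theorem \ref{thm:main}:}
We will prove \eqref{eqn:main} for all $N \geq g+d$. By Corollary \ref{cor:genus}, this includes all $N > p_g(X)$. Proposition \ref{prop:vanish} says that $\sum_\sigma R_\sigma$ acts by zero on $B(\tX_N)^\chi$. By Proposition \ref{prop:compare}, so does $\sum_\sigma \sgn(\sigma)^{n+1}P_\sigma$. In view of \eqref{eqn:eigenspace}, relation \eqref{eqn:main} holds in $B(\tX^N)$ for all $z_1,\dots,z_N \in B(\tX)^\chi$. Pushing forward to $X^N$ and applying Proposition \ref{prop:cover} completes the proof.
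\end{proof}

\section{Calabi-Yau varieties and coniveau}

\subsection{}

Let us now derive the consequences announced in the Introduction.

\begin{proof} \emph{of Corollary \ref{cor:cy}:}
(a) Map $F_a$ to $\BP^1$ by the coordinate $y = y_{1,q}$, and rescale the remaining $y_{1,i}$ so that their sum is $q-1$. This presents $F_a$ birationally as a hypergeometric fibration with degrees $q-1,q_2,\dots,q_t$, where the first degree is omitted if $q=2$. The corresponding map $\BP^1 \rightarrow \BP^1$ is a constant multiple of $y^{-1}(q-y)^{1-q}$. Its poles have orders $1$ and $q-1$, so $d=2$. Thus $p_g \geq 1$, and \eqref{eqn:main} holds for all $N \geq 2$.

(b) Let $V$ be a smooth Dwork hypersurface of any degree $q \geq 3$. Let $\Gamma$ be the group of diagonal matrices of determinant $1$ with entries in $\mu_q$. For $\zeta \in \mu_q$, the reflection $(u_i,u_j) \mapsto (\zeta u_j,\zeta^{-1}u_i)$ preserves $V$ and fixes a hyperplane section. Since $K_V$ is trivial, the quotient is a Fano variety with quotient singularities. By \cite{Z}, the reflection therefore acts by $-1$ on zero-cycles of degree $0$. Products of two such reflections generate a group containing $\Gamma$, so $\Gamma$ acts trivially on $A_0(V)$. Consequently, $A_0(V^N) = A_0((V/\Gamma)^N)$ for all $N$.

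If $\psi \neq 0$, the functions $y_i = u_i^q/(\psi u_1 \cdots u_q)$ identify $V/\Gamma$ birationally with $F_a$ for $a = \psi^{-q}$, and we conclude by (a). The case $\psi = 0$ follows by specialization.

(c) Let $X$ be a $\Gamma$-equivariant smooth projective model. Its general fibre over $\BP^1$ becomes a smooth Dwork hypersurface after rescaling the $u_i$. So $\Gamma$ acts trivially on $A_0(X)$, by the argument in (b). The functions $y_i = A_iu_i^q/(A_0u_1 \cdots u_q)$ show that $X/\Gamma$ is birational to the hypergeometric fibration with $a = A_1 \cdots A_q/A_0^q$. The geometric genus of the latter is at most $p_g(X)$, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{corollary}
\label{cor:hodge}
Let $X$ be a hypergeometric fibration over $\BP^1$ and let $N > p_g(X)$. Then $\wedge^N H^n(X,\BQ) \subset H^{nN}(X^N,\BQ)$ is supported on a divisor, as predicted by the generalized Hodge conjecture.
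\end{corollary}

\begin{proof}
Choose a point $o \in X$, and consider the self-correspondence of $X^N$:
$$
\frac 1{N!} \sum_{\sigma \in \fS_N} \sgn(\sigma)^{n+1} \sigma \circ (\Delta_X - X \times o)^{\otimes N}
$$
It acts by zero on $A_0(X^N)$, by Theorem \ref{thm:main}. By \cite{BS}, it is therefore supported on $D \times X^N$ for some divisor $D$. Its transpose acts as the identity on $\wedge^N H^n(X,\BQ)$, so this subspace is supported on $D$.
\end{proof}

\section{The geometry of periodic difference operators}
\label{sec:operators}

\subsection{}

It remains to prove Theorem \ref{thm:product}. We consider difference operators on sequences $(f_j)_{j \in \BZ}$, all of whose coefficients are $n$-periodic. From now on $T$ denotes the shift $(Tf)_j = f_{j+1}$, and $\Delta$ denotes the Vandermonde product. Any such operator $L$ preserves the spaces:
$$
\CS_\lambda = \{ f \mid f_{j+n} = \lambda f_j \}
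$$
We write $L(\lambda)$ for its matrix on $\CS_\lambda$, in the coordinates $f_1,\dots,f_n$. Regard each $x_i$ as a periodic sequence that acts by multiplication, and define:
\begin{equation}
\label{eqn:factorization}
L = L_1 \cdots L_N, \qquad L_i = (1-x_i)^{-1}(1-x_iT)
\end{equation}
Then $L$ fixes the constant sequences, and:
$$
L = s^{-1}M, \qquad M = 1 + m_1T + \dots + m_NT^N, \qquad s = 1 + m_1 + \dots + m_N
$$
where $s = (s_j)$ is as in \eqref{eqn:a and s}. The determinant of $1-x_iT$ on $\CS_\lambda$ is $1-a_i\lambda$, so:
$$
D(\lambda) := \det M(\lambda) = \prod_{i=1}^N (1-a_i\lambda)
$$
Let $dM$ be the product of the differentials of the $nN$ entries of $m_1,\dots,m_N$. Let $dD = \pm \Delta(a) da$ be the product of those of the non-constant coefficients of $D$.

\begin{lemma}
\label{lem:jacobian}
We have $dM = \pm \Delta(a) dx$, and therefore $dx/da = \pm dM/dD$.
\end{lemma}

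\begin{proof}
We use induction on $N$. We have $M = M'(1-x_NT)$, where $M'$ is the conjugate by $1-x_N$ of the operator $M$ attached to $x_1,\dots,x_{N-1}$. This conjugation rescales the entries by factors whose product is $1$. So it suffices to show that:
$$
dM = \pm \prod_{i<N} (a_N-a_i) \cdot dM' \wedge dx_N
$$
Any variation of $M$ can be written uniquely as $\delta M'(1-x_NT) + \rho T^N$, where $\delta M'$ is a variation of $M'$ and $\rho$ is a periodic sequence. This change of variables is unitriangular. We must thus compute the determinant of the map $\delta x_N \mapsto \rho$, for the variation $-M' \delta x_N T$. Let $f \in \CS_{1/a_N}$ span the kernel of $1-x_NT$. Evaluating on $f$ gives $\rho \cdot T^Nf = -M'(\delta x_N \cdot Tf)$. The required determinant is therefore:
$$
\pm \det M'(1/a_N) \prod_{j=1}^n \frac {f_{j+1}}{f_{j+N}} = \pm \prod_{i<N} \left( 1 - \frac {a_i}{a_N} \right) \cdot a_N^{N-1}
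$$
as claimed.
\end{proof}

\begin{lemma}
\label{lem:row}
Let $x$ be general, and add $\delta_1,\dots,\delta_N$ to the $n$-th entries of $m_1,\dots,m_N$. Then $D$ changes by a linear function of $\delta$, and this function is injective.
\end{lemma}

\begin{proof}
Let $f(\lambda) \in \CS_\lambda$ be the last column of the adjugate of $M(\lambda)$. The change in $D$ is $\sum_k \delta_k f_{n+k}(\lambda)$. Each $\lambda_i = 1/a_i$ is a simple root of $D$, so some column of the adjugate of $M(\lambda_i)$ is non-zero. The cyclic shift of the index $j$ acts on $\BA^{nN}$, fixes the $a_i$, and permutes the columns. So for general $x$, every column is non-zero.

The sequences $f(\lambda_1),\dots,f(\lambda_N)$ are then eigenvectors of $T^n$ with distinct eigenvalues. Hence they form a basis of the solutions of the order $N$ recurrence $Mf=0$. Any $N$ consecutive values of a solution can be prescribed arbitrarily, so if $\sum_k \delta_k f_{n+k}(\lambda_i) = 0$ for all $i$, then $\delta = 0$.
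\end{proof}

\begin{proof} \emph{of Theorem \ref{thm:product}(a):}
A general $x$ is determined by $M$ and the ordered tuple $(a_1,\dots,a_N)$. Indeed, $\ker L_N$ is the one-dimensional kernel of $M(1/a_N)$. It determines $x_N$, and we may then cancel $L_N$ in \eqref{eqn:factorization} and repeat. By Lemma \ref{lem:jacobian}, the map $x \mapsto M$ is dominant. By Lemma \ref{lem:row}, a general $M$ is determined by $D$ and its first $n-1$ rows. Hence the $(n-1)N$ free entries of these rows, together with $a_1,\dots,a_N$, form a system of birational coordinates on $\BA^{nN}$.

We define $R_\sigma$ by permuting the $a_i$ in these coordinates. It fixes $M$, and hence the $s_j$. Refactorizing $L_iL_{i+1}$ by the map $R$ of the case $N=2$ preserves $M$ and exchanges $a_i$ with $a_{i+1}$, so this operation is $R_{(i,i+1)}$. Finally, $R^*dx = -dx$ by Lemma \ref{lem:jacobian}.
\end{proof}

\subsection{}

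For part (b), we bring the operators $L$ to a different normal form. Describe an operator by its rows $(Lf)_j = \sum_k L_{jk}f_k$ for $1 \leq j \leq n$. We consider three affine spaces of operators whose row sums all equal $1$. They are defined by specifying which entries $L_{jk}$ may be non-zero:
\begin{align*}
\fL^\sharp &: \quad 1 \leq k \leq j+N \\
\fL \ &: \quad j \leq k \leq j+N \\
\fL^\flat &: \quad j < k \leq j+N \ \text{ if } j<n, \qquad 1 \leq k \leq n+N \ \text{ if } j=n
\end{align*}
The operators \eqref{eqn:factorization} are dense in $\fL$, and by part (a) the space $\fL$ is birational to the quotient of $\BA^{nN}$ by the $R_\sigma$. For $L \in \fL^\sharp$, the matrix $L(\lambda)$ is polynomial in $\lambda$, and its determinant has degree at most $N$. When $L(0)$ is invertible, we extend our previous notation as follows:
$$
\text{the eigenvalues of } L(0) \text{ are } \frac 1{s_1},\dots,\frac 1{s_n}, \qquad E = \frac 1{e_n(s)}, \qquad \det L(\lambda) = E \cdot D(\lambda)
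$$
We write a point of $\fL^\flat$ as $(\xi,\beta)$, where $\xi \in \BA^{(n-1)(N-1)}$ consists of the first $n-1$ rows, and $\beta \in \BC^{n+N}$ is the last row.

Let $G$ be the group of invertible lower triangular $n \times n$ matrices with row sums $1$, and let $\fg$ be its Lie algebra. We regard these matrices as periodic block-diagonal operators. Then $G$ acts on $\fL^\sharp$ by conjugation, preserving $D$ and the multiset of the $s_j$. Both $\fL$ and $\fL^\flat$ have codimension $\dim G = n(n-1)/2$ in $\fL^\sharp$. Let $dL^\sharp$, $dL$, $dL^\flat$, $d\gamma$ be constant volume forms on $\fL^\sharp$, $\fL$, $\fL^\flat$, $\fg$. In the formulas below, we ignore non-zero constant factors.

\begin{lemma}
\label{lem:slices}
\emph{(a)} At a point $(1,L)$, the pull-back of $dL^\sharp$ under the action map $G \times \fL \rightarrow \fL^\sharp$ is $\Delta(1/s) \, d\gamma \wedge dL$.

\emph{(b)} At a point $(1,\xi,\beta)$, its pull-back under $G \times \fL^\flat \rightarrow \fL^\sharp$ is $J_1(\xi) \, d\gamma \wedge dL^\flat$, for a non-zero polynomial $J_1$.

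\emph{(c)} Conjugation by any element of $G$ multiplies $dL^\sharp$ and $d\gamma$ by the same factor.
\end{lemma}

\begin{proof}
The strictly lower triangular entries are coordinates both on $\fg$ and on the normal space of $\fL$. So the Jacobian in (a) is the determinant of $\operatorname{ad} L(0)$ on $n \times n$ matrices modulo upper triangular ones, which is $\pm \Delta(1/s)$.

The Jacobian in (b) is the determinant of the map that sends $\gamma \in \fg$ to the entries $[\gamma,L]_{jk}$ with $k \leq j < n$. Since $\gamma$ is lower triangular, these entries do not involve $\beta$. Let $\xi_0$ be the point given by $(Lf)_j = f_{j+1}$ for $j<n$. At $\xi_0$ the entries are $\gamma_{j,k-1} - \gamma_{j+1,k}$, where $\gamma_{j,0} = 0$. They all vanish only if $\gamma = 0$, so $J_1(\xi_0) \neq 0$.

For (c), note that $\fg$ is the invariant subspace of the tangent space of $\fL^\sharp$ supported on $k \leq j$. The quotient has coordinates $L_{jk}$ with $j<k \leq j+N$. An element of $G$ with diagonal entries $(t_j)$ acts on it with eigenvalues $t_j/t_k$, and their product is $1$ by periodicity.
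\end{proof}

\begin{lemma}
\label{lem:linear}
For general $\xi$, the $n+N$ quantities:
\begin{equation}
\label{eqn:coordinates}
E e_1(s), \ \dots, \ E e_{n-1}(s), \quad \text{and the } N+1 \text{ coefficients of } E \cdot D(\lambda)
\end{equation}
form a basis of the linear functions of $\beta \in \BC^{n+N}$.
\end{lemma}

\begin{proof}
Up to sign, these are the coefficients of $\det L(\lambda)$ and the intermediate coefficients of the characteristic polynomial of $L(0)$. They are affine in $\beta$ and vanish for $\beta = 0$, so they are linear.

Consider the following property of $L \in \fL^\sharp$: if adding $\delta \in \BC^{n+N}$ to the last row changes neither of the two polynomials, then $\delta = 0$. This property is open, is invariant under $G$, and depends only on the first $n-1$ rows. By Lemma \ref{lem:slices}(b), it is enough to prove it for general $L \in \fL^\sharp$. The characteristic polynomial detects the first $n$ entries of $\delta$ when $\xi = \xi_0$, since $L(0)$ is then a companion matrix. When these entries vanish, $\det L(\lambda)$ detects the last $N$ entries for general $L \in \fL$, by Lemma \ref{lem:row}. Both conditions are open on the irreducible variety $\fL^\sharp$, so they hold simultaneously at a general point.
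\end{proof}

\begin{proof} \emph{of Theorem \ref{thm:product}(b):}
Let $\Xi$ be the open set on which Lemma \ref{lem:linear} holds. Express the condition $\sum_k \beta_k = 1$ in the coordinates \eqref{eqn:coordinates}, and divide it by $E$. Since $1/E = e_n(s)$ and the coefficients of $D$ are $(-1)^ke_k(a)$, the result has the form:
$$
\Lambda_\xi(s) = \ell_\xi(a)
$$
with $\Lambda_\xi$ and $\ell_\xi$ as in the statement. Changing $\beta_{n+1}$ changes $\sum_k \beta_k$ but not $L(0)$, so $\ell_\xi$ is non-constant. The equation is irreducible, because it has degree one in $s_1$, and the coefficient of $s_1$ does not involve the $a_i$ and is coprime to the remaining term. Thus $Z/\fS_N$ is birational to the variety of operators in $\fL^\flat$ endowed with an ordering of the $s_j$.

Let $Z^\sharp$ be the analogous $\fS_n$-cover of a dense open subset of $\fL^\sharp$. By Lemma \ref{lem:slices}(b), $G \times Z/\fS_N$ dominates a component of $Z^\sharp$. This component is $\fS_n$-stable, so $Z^\sharp$ is irreducible. By Lemma \ref{lem:slices}(a), the map $G \times \fL \dashrightarrow Z^\sharp$ is also dominant, where the eigenvalues are ordered as on the diagonal. It is generically injective. Indeed, a matrix which conjugates two upper triangular matrices with the same distinct diagonal entries is upper triangular, and the identity is the only such matrix in $G$. Hence $Z^\sharp$ is birational to $G \times \fL$. The resulting map $Z^\sharp \dashrightarrow \fL$ is $G$-invariant, so it restricts to a dominant map:
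$$
\overline{\Phi} : Z/\fS_N \dashrightarrow \fL
$$
between varieties of dimension $nN$. This map preserves $D$ and each $s_j$. Adjoining an ordering of the roots of $D$ on both sides yields the required map $\Phi$.

Let us prove \eqref{eqn:volume}. A general operator in $\fL^\flat$ is conjugate to its image under $\overline{\Phi}$, and the differential of $\overline{\Phi}$ is the map induced by this conjugation on the normal spaces of their common $G$-orbit. So Lemma \ref{lem:slices} gives:
\begin{equation}
\label{eqn:weyl}
\overline{\Phi}^* \big( \Delta(1/s) \, dL \big) = J_1(\xi) \, dL^\flat
\end{equation}
We have $\Delta(1/s) = \pm E^{n-1}\Delta(s)$. The $j$-th rows of $L$ and $M$ are two affine charts on the same projective space $\BP^N$, and they differ by the factor $s_j$, so $dL = E^{N+1}dM$. The left-hand side of \eqref{eqn:weyl} is therefore $E^{n+N} \Delta(s) \, \overline{\Phi}^* dM$.

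Similarly, for fixed $\xi$, the hyperplanes $\sum_k \beta_k = 1$ and $E=1$ are two affine charts on the same projective space $\BP^{n+N-1}$. By Lemma \ref{lem:linear}, the second chart has coordinates $e_1(s),\dots,e_{n-1}(s)$ and the non-constant coefficients of $D$. Hence:
\begin{align*}
dL^\flat &= J_2(\xi) E^{n+N} \, d\xi \wedge de_1(s) \wedge \dots \wedge de_{n-1}(s) \wedge dD \\
&= J_2(\xi) E^{n+N} \Delta(s) \, d\xi \wedge \frac {ds}{d\Lambda_\xi} \wedge dD
\end{align*}
for a non-zero rational function $J_2$. The factor $E^{n+N}\Delta(s)$ cancels from \eqref{eqn:weyl}, and what remains is \eqref{eqn:volume}, by Lemma \ref{lem:jacobian}.
\end{proof}

\end{document}
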